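\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathrm M}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CA}{$C^*$--algebra}
\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\csr}{csr}
\DeclareMathOperator{\Dur}{Dur}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The range of determinant rank for simple $C^*$-algebras}
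\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a unital \CA\ $A$, the determinant rank $\Dur(A)$ of Gong, Lin and Xue is the index at which the sequence of groups $U_0(\M_n(A))/CU(\M_n(A))$ becomes stationary. By a theorem of Thomsen, these groups are the quotients of $\Aff(T(A))$ by an increasing chain of closed subgroups. We determine which chains occur. For any metrizable Choquet simplex $K$, every increasing chain of closed subgroups of $\Aff(K)$ containing $1$ comes from a unital separable simple ASH--algebra. Its stable rank can be prescribed, subject only to the necessary inequality $\Dur(A)\le\tsr(A)$. We also construct, for all $1\le d\le s\le\infty$, a unital simple AH--algebra with a unique tracial state, determinant rank $d$ and stable rank $s$. In particular, simplicity does not force the determinant rank to be one, or even finite.
\end{abstract}

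\maketitle

\section{Introduction}

For a unital \CA\ $A$, write $U_0(A)$ for the identity component of its unitary group, and $CU(A)$ for the closed subgroup generated by the commutators of elements of $U_0(A)$. The quotient $U_0(A)/CU(A)$ is computed by the determinant of de la Harpe and Skandalis (\cite{HS}, \cite{Th}). Its stable version is part of the invariant used to classify homomorphisms between simple nuclear \CA s (see \cite{GLN} and \cite{CGSTW}). Gong, Lin and Xue introduced the following number to record how large the matrices must be before the stable version is reached.

\begin{Def}[\cite{GLX}]
For $n\ge m\ge1$, let
$$
i_A^{(m,n)}\colon U_0(\M_m(A))/CU(\M_m(A))\longrightarrow U_0(\M_n(A))/CU(\M_n(A))
$$
be induced by $u\mapsto\diag(u,1_{n-m})$. The \emph{determinant rank} $\Dur(A)$ is the least $m$ such that $i_A^{(m,n)}$ is bijective for every $n>m$. It is $\infty$ if there is no such $m$.
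\end{Def}

It is proved in \cite{GLX} that $\Dur(A)=1$ if $A$ has stable rank one, real rank zero, or no tracial state. The same is proved there for simple AH--algebras with property (SP), for Blackadar's projectionless algebras, and for Villadsen's algebras \cite{V1} of higher stable rank. The argument for stable rank one gives the general bound $\Dur(A)\le\tsr(A)$, where $\tsr$ is the topological stable rank. In the other direction, \cite[Theorem 5.13]{GLX} exhibits a homogeneous algebra over $S^4$ of determinant rank two. Whether a simple algebra can have determinant rank larger than one was left open.

More is now known about the unitary groups of simple \CA s. Unital simple pure \CA s whose quasitraces are traces are $K$--stable (\cite{EHSSTW}), and so have determinant rank one. On the other hand, for simple $A$ the map $U(A)/U_0(A)\to K_1(A)$ need not be surjective (Villadsen \cite{V2}), and it need not be injective (Toms \cite{To}). These two results concern the components of the unitary group, whereas $\Dur(A)$ depends only on the traces of loops of unitaries. To our knowledge, no simple algebra with $\Dur(A)>1$, and no algebra at all with $\Dur(A)>2$, has appeared before.

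We describe the whole sequence of groups and maps in Definition 1.1, together with the stable rank. By Thomsen's theorem,
$$
U_0(\M_n(A))/CU(\M_n(A))\cong\Aff(T(A))/H_n(A)
$$
for closed subgroups $H_1(A)\subset H_2(A)\subset\cdots$ containing $1$, and the maps $i_A^{(m,n)}$ are the quotient maps. By results of Rieffel, the chain is constant from $n=\tsr(A)$ on. Our main result (Theorem \ref{Tmain} and Corollary \ref{Crange}) says that there is no other restriction, even for simple nuclear algebras:

\smallskip
\emph{Let $K$ be a metrizable Choquet simplex and let $s\in\N\cup\{\infty\}$. Let $H_1\subset H_2\subset\cdots$ be closed subgroups of $\Aff(K)$ with $1\in H_1$, and with $H_n=H_s$ for $n\ge s$ if $s$ is finite. Then there is a unital separable simple ASH--algebra $A$ with $T(A)=K$, $\tsr(A)=s$ and $H_n(A)=H_n$ for all $n$.}
\smallskip

In this statement ``ASH'' cannot be replaced by ``AH'' (Remark \ref{RAH}). However, a second construction (Theorem \ref{TAH}) shows that every pair $(\Dur(A),\tsr(A))=(d,s)$ with $1\le d\le s\le\infty$ is attained by a unital simple AH--algebra with a unique tracial state. For example, there is such an algebra of stable rank two in which $-1\notin CU(A)$, while $CU(\M_2(A))=U_0(\M_2(A))$. It follows that the hypothesis (SP) in \cite[Theorem 4.4]{GLX} cannot be dropped.

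Several of the ingredients are borrowed. Twisting point evaluations by line bundles, so that a Chern class survives in a simple limit, is Villadsen's idea \cite{V1}. Toms \cite{To} twists by tautological bundles over Grassmannians, as we do in Section 5. The case $s=1$ of the main result is covered by Elliott's construction in \cite{El}, and our use of an auxiliary dimension group is modelled on it. The classes obstructed by Villadsen's method are invisible to traces, and the new step is to make them visible. In Section 3 we build blocks which tie a prescribed difference of ranks to the coefficient of a Bott class, so that a loop of unitaries can realize that difference only from a prescribed matrix size on. Section 4 assembles these blocks. Section 5 uses a different obstruction, a congruence for winding numbers, which generalizes the parity obstruction over $S^4$ in \cite{GLX}.

\section{Preliminaries}

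This section fixes notation and collects the general facts used in both constructions.

\begin{Def}
We write $\N=\{1,2,\dots\}$. Homomorphisms of \CA s and representations are unital. For a unital \CA\ $A$, let $T(A)$ be the tracial state space, $\Aff(T(A))$ the Banach space of real continuous affine functions on it, and $\rho_A\colon K_0(A)\to\Aff(T(A))$ the usual pairing. Traces are extended to $\M_n(A)$ without normalization, while $\tr$ denotes the tracial state of a full matrix algebra. Simplices are non-empty.

If $E$ is a Hermitian vector bundle over a compact space, $\End(E)$ is the \CA\ of its continuous endomorphisms, and $nE$ is the sum of $n$ copies of $E$. Thus $\M_n(\End(E))=\End(nE)$. Bundles and classes pulled back along a coordinate projection keep their names. The tautological line bundle over a complex projective space is denoted by $\xi$.
\end{Def}

\begin{Def}\label{Dloop}
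A \emph{loop in $A$} is a continuous map $u\colon[0,1]\to U(A)$ with $u(0)=u(1)=1$. By Bott periodicity, a loop $u$ in $\M_n(A)$ has a class $[u]\in K_0(A)$, normalized so that $t\mapsto\exp(2\pi itq)$ has class $[q]$ for a projection $q$. Put
$$
L_n(A)=\{[u]: u\text{ is a loop in }\M_n(A)\},\qquad H_n(A)=\overline{\rho_A(L_n(A))}.
$$
The $L_n(A)$ are increasing subgroups of $K_0(A)$, and $L_n(A)$ contains the class of every projection in $\M_n(A)$. We use two standard facts.
\begin{enumerate}
\item[(L1)] If $A=\varinjlim A_k$, then $L_n(A)$ is the union of the images of the groups $L_n(A_k)$.
\item[(L2)] Let $\psi\colon A\to B$ be surjective and let $u$ be a loop in $A$. Every loop $v$ homotopic to $\psi(u)$ lifts to a loop homotopic to $u$.
\end{enumerate}
The first holds because close loops are homotopic. The second holds because $v\psi(u)^*$ is a product of exponentials $\exp(ih)$ with $h\in C_0((0,1),B)$ self-adjoint.
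\end{Def}

\begin{thm}[Thomsen, Rieffel]\label{TTR}
Let $A$ be a unital \CA\ with $T(A)\ne\emptyset$.
\begin{enumerate}
\item The determinant induces isomorphisms
$$U_0(\M_n(A))/CU(\M_n(A))\cong\Aff(T(A))/H_n(A),$$
under which the maps $i_A^{(m,n)}$ become the quotient maps.
\item If $n\ge\tsr(A)$, then $L_n(A)=K_0(A)$.
\end{enumerate}
\end{thm}

Part (1) is in \cite[Section 3]{Th}; see also \cite[2.11]{GLX}. Note that the determinant of a loop $u$ is $\rho_A([u])$. For part (2), the connected stable rank satisfies $\csr(C(S^1,A))\le\tsr(A)+1$ by \cite[Corollary 8.6]{R1}. So by \cite[Proposition 2.6]{R2}, every element of $K_1(C(S^1,A))$ is represented by a unitary $w\in\M_n(C(S^1,A))$, and one takes the loop $w(t)w(0)^*$. This is the argument of \cite[Theorem 3.10]{GLX}.

\begin{Cor}\label{Cnec}
For $A$ as above, $1\in H_1(A)\subset H_2(A)\subset\cdots$, and $\Dur(A)$ is the least index from which this chain is constant. Moreover $\Dur(A)\le\tsr(A)$.
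\end{Cor}

Let $X$ be a finite connected CW complex with torsion-free cohomology. For $x\in K^0(X)$ put $\nu_k(x)=k!\,\ch_k(x)$. Then $\nu_0(x)=\rank x$. For $k\ge1$, $\nu_k(x)$ is the $k$-th Newton polynomial in the Chern classes of $x$, so it lies in $H^{2k}(X;\Z)$. Both of our obstructions come from the following standard computation.

\begin{Lem}\label{LChern}
Let $X$ be as above, let $E$ be a bundle of rank $N$ over $X$, and let $x\in K^0(X)$ be the class of a loop in $\End(E)$. Then
\begin{equation}\label{eChern}
\sum_{k=0}^N(-1)^k\,c_{N-k}(E)\,\nu_k(x)=0\quad\text{in }H^{2N}(X;\Z).
\end{equation}
\end{Lem}

\begin{proof}
We may compute rationally. Use the loop as a clutching function. This gives a bundle $\widetilde E$ of rank $N$ over $X\times S^2$ with $[\widetilde E]=[E]+x\zeta$, where $\zeta$ generates $\widetilde K^0(S^2)$. The class $t=\ch(\zeta)$ generates $H^2(S^2)$, and $\nu_{k+1}(x\zeta)=(k+1)\nu_k(x)t$. The total Chern class of any $y$ is $\exp\big(\sum_{k\ge1}(-1)^{k-1}\nu_k(y)/k\big)$. Since $t^2=0$, we get
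$$
c(\widetilde E)=c(E)\Big(1+t\sum_{k\ge0}(-1)^k\nu_k(x)\Big).
$$
Now \eqref{eChern} is the equation $c_{N+1}(\widetilde E)=0$.
\end{proof}

Recall that $\tsr(A)\le n$ means that the left invertible columns are dense in $A^n$, and that this property passes to inductive limits \cite{R1}. A column $x$ is left invertible exactly when $x^*x$ is invertible. The next lemma is a relative form of the usual estimate for homogeneous algebras (cf.\ \cite{Ni}).

\begin{Lem}\label{Lgen}
Let $(X,X_0)$ be a finite CW pair and let $E$ be a bundle of rank $N$ over $X$. Suppose that $\dim X\le2nN+1$, where $n\ge0$. Let $x\in\End(E)^{n+1}$, and let $y\in\End(E|_{X_0})^{n+1}$ be left invertible with $\|x|_{X_0}-y\|<\delta$. Then $y$ extends to a left invertible column $x'$ with $\|x-x'\|<\delta$. In particular, $\tsr(\End(E))\le n+1$.
\end{Lem}

\begin{proof}
By Tietze's theorem, $y$ has an extension at distance less than $\delta$ from $x$. A column is left invertible exactly when it is injective on each fibre. The non-injective linear maps $\C^N\to\C^{(n+1)N}$ form a closed set, which is a finite union of submanifolds of real codimension at least $2(nN+1)>\dim X$. So arbitrarily small perturbations, made on the cells outside $X_0$ in order of dimension, move the extension off this set.
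\end{proof}

\begin{Lem}\label{Lsimple}
Suppose that a system $(A_k,\phi_k)$ of separable unital \CA s is constructed recursively. Suppose that at step $k$, for any given non-zero $a\in A_k$, one can choose $A_{k+1}$ and $\phi_k$ so that $\phi_k(a)$ is full. Then the choices can be made so that $A=\varinjlim(A_k,\phi_k)$ is simple.
\end{Lem}

\begin{proof}
Write $\phi_{l,k}\colon A_l\to A_k$ and $\phi_{l,\infty}\colon A_l\to A$ for the maps of the system. When $A_l$ has been built, choose a dense sequence $(a_{l,i})_i$ in $(A_l)_+$ and put $b_{l,i}=(a_{l,i}-\frac12)_+$. Fix a surjection $k\mapsto(l_k,i_k)$ of $\N$ onto $\N^2$ with $l_k\le k$. At step $k$ use $a=\phi_{l_k,k}(b_{l_k,i_k})$ if this is non-zero, and $a=1$ otherwise. Then each $\phi_{l,\infty}(b_{l,i})$ is zero or full.

A non-zero closed ideal $I$ of $A$ contains a positive element $c$ of norm one. Choose $l,i$ with $\|\phi_{l,\infty}(a_{l,i})-c\|<\frac12$. Then $\phi_{l,\infty}(b_{l,i})$ is non-zero and lies in $I$. Hence $I=A$.
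\end{proof}

\section{Building blocks}

Throughout this section, $F$ and $F'$ are finite dimensional \CA s.

\begin{NN}\label{Nsphere}
For an integer $p\ge0$, let $D$ be the closed ball of dimension $2p+1$, let $S=S^{2p}$ be its boundary, and fix $z_0\in S$. Then $K^0(S)=\Z\cdot1\oplus\Z\beta$, where $\beta$ generates the kernel of restriction to $z_0$. Let $b\colon K^0(S)\to\Z$ be the coefficient of $\beta$. If $p\ge1$, then $\nu_p(\beta)\ne0$, and $\nu_k(\beta)=0$ for $k\ne p$. The following facts are clear for $p=0$. For $p\ge1$ they hold because $\pi_k(U(N))\to\pi_k(U(\infty))$ is bijective for $k<2N$.

\smallskip
\underline{Fact 1}: Given $c\in\Z$, the element $N+c\beta$ is the class of a bundle for all large $N$. If $N>p$, such a bundle is unique up to isomorphism.

\smallskip
\underline{Fact 2}: If $N>p$, then $u\mapsto[u]$ is a bijection from the homotopy classes of loops in $C(S,\M_N)$ onto $K^0(S)$.
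\end{NN}

\begin{Lem}\label{Lgamma}
Let $\iota\colon F\to F'$ be injective, and let $\kappa'\colon K_0(F')\to\Z$ be additive with $\kappa'([1])=0$. Let $\gamma\colon F\to C(S,\M_R)$ satisfy $b\gamma_*=-\kappa'\iota_*$; if $\kappa'\iota_*=0$ we allow $R=0$. Then there are $R'>p$, a homomorphism $\gamma'\colon F'\to C(S,\M_{R'})$ and a representation $\chi$ of $F$ such that
$$
b\gamma'_*=-\kappa'\quad\text{and}\quad\gamma'(\iota(a))(z)=\gamma(a)(z)\oplus\chi(a)\qquad(a\in F,\ z\in S).
$$
\end{Lem}

\begin{proof}
Write $F'=\bigoplus_j\M_{n_j}$, and let $e_j$ be a minimal projection of the $j$-th summand. For large $N>\max\{p,R\}$, choose bundles $P_j$ of class $N-\kappa'([e_j])\beta$. As $\kappa'([1])=0$, the bundle $\bigoplus_j\C^{n_j}\otimes P_j$ has class $R'=N\sum_jn_j$, so it is trivial by Fact 1. The action of $F'$ on it defines $\gamma'$, and $b\gamma'_*=-\kappa'$.

Let $e$ be a minimal projection of $F$. The ranges of $\gamma'\iota(e)$ and $\gamma(e)$ have the same coefficient of $\beta$, and the first has rank at least $N$ at $z_0$. By Fact 1, the first is isomorphic to the sum of the second and a trivial bundle. Therefore $\gamma'\iota$ is unitarily equivalent to $\gamma\oplus\chi$ for some representation $\chi$. Conjugating $\gamma'$ gives equality.
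\end{proof}

\begin{Def}\label{Dblock}
Let $\kappa\colon K_0(F)\to\Z$ be additive with $\kappa([1])=0$, and let $m\in\N$. Consider the following data.
\begin{enumerate}
\item[(a)] An integer $r\ge1$. We put $p=mr$ and take $S\subset D$ as in \ref{Nsphere}.
\item[(b)] Integers $d_1,\dots,d_l\ge1$, where $l\ge0$. We put
$$
Y=\CP^{md_1}\times\cdots\times\CP^{md_l},\qquad E=\C^r\oplus\bigoplus_{i=1}^l\C^{d_i}\otimes\xi_i,
$$
where $\xi_i$ comes from the $i$-th factor. Let $y_0$ be the $0$--cell of $Y$.
\item[(c)] A representation $\pi$ of $F$ on the fibre $E_{y_0}$.
\item[(d)] A homomorphism $\gamma\colon F\to C(S,\M_R)$ with $R>p$ and $b\gamma_*=-\kappa$.
\end{enumerate}
A \emph{block of type $(F,\kappa,m)$} is the algebra $B$ of all triples
$$
(a,f,h)\in F\oplus C(S,\End(E))\oplus C(D,\End(E\oplus\C^R))
$$
such that
\begin{equation}\label{eblock}
f(z_0)(y_0)=\pi(a)\quad\text{and}\quad h(z)=f(z)\oplus\gamma(a)(z)\ \text{ for }z\in S.
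\end{equation}
We regard $f$ and $h$ as endomorphisms of bundles over $S\times Y$ and $D\times Y$. Note that
\begin{equation}\label{edim}
\dim(S\times Y)=2m\rank E,\qquad\dim(D\times Y)=2m\rank E+1.
\end{equation}

A \emph{block of type $(F,\kappa,\infty)$} is defined in the same way with $p=r=0$, with $Y$ a point and with $E=0$. In this case $f$ and $\pi$ are absent and $D$ is an interval, so $B$ is one of the one-dimensional blocks used in \cite{El}.

In both cases, $\ep\colon B\to F$ denotes the surjection onto the first coordinate.
\end{Def}

The blocks are designed to have the following property.

\begin{thm}\label{Tlift}
Let $B$ be a block of type $(F,\kappa,m)$ with $m\in\N\cup\{\infty\}$. A loop $u$ in $\M_n(F)$ lifts to a loop in $\M_n(B)$ if and only if $n>m$ or $\kappa([u])=0$.
\end{thm}

\begin{proof}
Put $c=\kappa([u])$, so that $[\gamma(u)]\in\Z\cdot1-c\beta$.

Suppose that $n\le m$ and that $(u,f,h)$ is a lift. By \eqref{eblock}, the class $[f]+[\gamma(u)]\in K^0(S\times Y)$ extends to $D\times Y$. Hence
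\begin{equation}\label{eclass}
[f]=x_0+c\beta\quad\text{for some }x_0\in K^0(Y).
\end{equation}
If $m=\infty$, then $[f]=0$ and $Y$ is a point, so $c=0$. Let $m$ be finite. After adding an identity block, we may assume that $n=m$. Put $q=m\sum_id_i$, the complex dimension of $Y$. The bundle $mE$ has rank $N=p+q$. Apply Lemma \ref{LChern} to it over $S\times Y$, with $x=[f]$. The left side of \eqref{eChern} is additive in $x$. The contribution of $x_0$ comes from $H^{2N}(Y)$, which is zero because $N>q$. What remains is
$$
c\cdot\nu_p(\beta)\,c_q(mE)=0.
$$
But $\nu_p(\beta)\ne0$, and $c_q(mE)=\prod_ic_1(\xi_i)^{md_i}$ generates $H^{2q}(Y)$. So $c=0$.

Conversely, suppose that $n>m$ or $c=0$. First let $m$ be finite, and let $w$ be the winding number of $\det\pi(u)$. There is a loop $v$ in $C(S,\M_{nr})$ of class $w+c\beta$. Indeed, if $n>m$ then $nr>p$ and Fact 2 applies, and if $c=0$ we take $v$ independent of $z$. Using the summand $\C^r$ of $E$, regard $v\oplus1$ as a loop in $C(S,\End(nE))$. Its value at $(z_0,y_0)$ has winding number $w$, so that value is homotopic to $\pi(u)$. By (L2) there is a loop $f$, homotopic to $v\oplus1$, with $f(z_0)(y_0)=\pi(u)$.

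The loop $v\oplus\gamma(u)$ in $C(S,\M_{n(r+R)})$ has its class in $\Z\cdot1$. Since $R>p$, Fact 2 shows that it is homotopic to a loop independent of $z$. Then the same is true of $f\oplus\gamma(u)$. A loop independent of $z$ extends over $D$, so by (L2) the loop $f\oplus\gamma(u)$ extends to a loop $h$ over $D$. Now $(u,f,h)$ is a lift of $u$. If $m=\infty$, then $c=0$, and this paragraph applies with $v$ and $f$ omitted.
\end{proof}

\begin{Lem}\label{Lprop}
Let $B$ be a block of type $(F,\kappa,m)$.
\begin{enumerate}
\item Each irreducible representation of $B$ factors through $\ep$, or is equivalent to the evaluation of $f$ or of $h$ at a point. It is homotopic to a representation which factors through $\ep$.
\item Let $\psi\colon C\to B$ be a homomorphism, and let $\sigma\colon C\to F$ be homotopic to $\ep\psi$. Then $\sigma=\ep\psi'$ for some homomorphism $\psi'\colon C\to B$.
\item Let $n\ge0$, with $n\ge m$ if $m$ is finite. Let $x\in B^{n+1}$, and let $a\in F^{n+1}$ be left invertible with $\|\ep(x)-a\|<\delta$. Then $a$ lifts to a left invertible $x'\in B^{n+1}$ with $\|x-x'\|<\delta$.
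\end{enumerate}
\end{Lem}

\begin{proof}
(1) The ideal $I=\{(0,0,h)\}$ of $B$ is homogeneous over $(D\setminus S)\times Y$. The quotient $(\ker\ep)/I$ is homogeneous over $(S\times Y)\setminus\{(z_0,y_0)\}$ if $m$ is finite, and is zero otherwise. This gives the first assertion. For the second, move the point of evaluation along a path to $(z_0,y_0)$, trivializing the bundle along the path. At that point $f$ and $h$ depend only on $a$, by \eqref{eblock}.

(2) Let $(X,X_0)$ be a finite CW pair and let $P$ be a bundle over $X$. We claim that the restriction map $\End(P)\to\End(P|_{X_0})$ has the homotopy lifting property. A homomorphism $C\to\End(P)$, together with a homotopy of its restriction, is a homomorphism $C\to\End(P|_Z)$, where $Z=X\times\{0\}\cup X_0\times[0,1]$. The space $Z$ is a deformation retract of $X\times[0,1]$. So the pull-back of $P|_Z$ along the retraction is isomorphic to $P$, by a unitary which is the identity over $Z$. Pulling back endomorphisms proves the claim.

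Let $\sigma_t$ be a homotopy from $\ep\psi$ to $\sigma$. By the claim, $\pi\sigma_t$ lifts to a homotopy $f_t$ starting at the second coordinate of $\psi$. Again by the claim, $f_t\oplus\gamma\sigma_t$ lifts to a homotopy $h_t$ starting at the third coordinate. Take $\psi'=(\sigma,f_1,h_1)$.

(3) By \eqref{edim}, or because $\dim D=1$ if $m=\infty$, Lemma \ref{Lgen} applies. Use it first to extend $\pi(a)$ to a left invertible $f'$ within $\delta$ of the second coordinate of $x$. Then use it to extend $f'\oplus\gamma(a)$ to a left invertible $h'$ within $\delta$ of the third. Take $x'=(a,f',h')$.
\end{proof}

The last two lemmas of this section provide the connecting maps.

\begin{Lem}\label{Lext}
Let $\iota\colon F\to F'$ and $\kappa'$ be as in Lemma \ref{Lgamma}, put $\kappa=\kappa'\iota_*$, and let $m\in\N\cup\{\infty\}$. Let $B$ be a block of type $(F,\kappa,m)$; if $\kappa=0$ we also allow $B=F$ with $\ep=\mathrm{id}$. Then there are a block $B'$ of type $(F',\kappa',m)$ and a homomorphism $\psi\colon B\to B'$ with $\ep'\psi=\iota\ep$.
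\end{Lem}

\begin{proof}
Let $B$ be a block with $m$ finite. A large multiple of a faithful representation of $F'$ gives a representation $\pi'$ with $\pi'\iota=\pi\oplus\lambda$, where $d=\dim\lambda\ge1$. Keep $r$, take $\gamma'$ and $\chi$ from Lemma \ref{Lgamma}, and put
\begin{equation}\label{eenlarge}
Y'=Y\times\CP^{md},\qquad E'=E\oplus(\C^d\otimes\xi).
\end{equation}
These data define $B'$. With respect to $E'\oplus\C^{R'}=(E\oplus\C^R)\oplus(\C^d\otimes\xi)\oplus\C^{R'-R}$, set
$$
\psi(a,f,h)=\big(\iota(a),\ f\oplus(\lambda(a)\otimes1),\ h\oplus(\lambda(a)\otimes1)\oplus\chi(a)\big).
$$
This triple satisfies \eqref{eblock}.

If $B=F$ and $m$ is finite, let $Y'$ be a point, and let $\pi'$ be any representation of $F'$ on a space $E'=\C^r$ with $r\ge1$. Apply Lemma \ref{Lgamma} with $p=mr$ and $R=0$, and set $\psi(a)=(\iota(a),\,\pi'\iota(a),\,\pi'\iota(a)\oplus\chi(a))$.

If $m=\infty$, use the same formulas with $p=0$, omitting $f$, $\pi'$ and $\lambda$.
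\end{proof}

\begin{Lem}\label{Lpad}
Let $B$ be a block of type $(F,\kappa,m)$ and let $0<\delta<1$. There are a block $B'$ of the same type and a homomorphism $\psi\colon B\to B'$ with $\ep'\psi=\ep$, which have the following property. For each irreducible representation $\omega$ of $B'$, the representation $\omega\psi$ has a direct summand $\lambda\ep$, where $\lambda$ is a representation of $F$ with $\dim\lambda\ge(1-\delta)\dim\omega$.
\end{Lem}

\begin{proof}
Choose a representation $\lambda$ of $F$ of dimension $d\ge(\rank E+R)/\delta$. If $m$ is finite, define $B'$ by \eqref{eenlarge}, $\pi'=\pi\oplus\lambda$ and $\gamma'=\gamma$, and set
$$
\psi(a,f,h)=\big(a,\ f\oplus(\lambda(a)\otimes1),\ h\oplus(\lambda(a)\otimes1)\big).
$$
If $m=\infty$, take $\gamma'=\gamma\oplus\lambda$ and $\psi(a,h)=(a,h\oplus\lambda(a))$. Now use Lemma \ref{Lprop}(1). If $\omega$ is a point evaluation, then $\omega\psi$ contains $\lambda\ep$ with a complement of dimension at most $\rank E+R\le\delta d$. If $\omega$ factors through $\ep'$, then all of $\omega\psi$ factors through $\ep$.
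\end{proof}

\section{Simple $C^*$--algebras}

We prescribe the groups $\rho_A(L_n(A))$ themselves, before taking closures.

\begin{thm}\label{Tmain}
Let $K$ be a metrizable Choquet simplex and let $s\in\N\cup\{\infty\}$. Let $G_1\subset G_2\subset\cdots$ be countable subgroups of $\Aff(K)$ with $1\in G_1$. If $s$ is finite, assume that $G_n=G_s$ for $n\ge s$. Then there are a unital separable simple infinite dimensional ASH--algebra $A$ with $\tsr(A)=s$ and an affine homeomorphism $\theta\colon K\to T(A)$ such that
$$
\{\rho_A(x)\circ\theta: x\in L_n(A)\}=G_n\quad\text{for all }n\in\N.
$$
\end{thm}

\begin{proof}
\emph{Step 1: an auxiliary AF--algebra.}
Choose a countable set $J$, functions $g_j\in\Aff(K)$ and numbers $m_j\in\{0,1,2,\dots,\infty\}$, for $j\in J$, such that
\begin{itemize}
\item every finite $m_j$ is less than $s$;
\item $\{g_j:m_j=m\}=G_{m+1}$ for each integer $m$ with $0\le m<s$;
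\item $\{g_j:m_j=\infty\}$ is dense in $\Aff(K)$.
\end{itemize}
Let $\Gamma$ be the free abelian group with basis $\{e\}\cup\{e_j:j\in J\}$, and let $\kappa_j\colon\Gamma\to\Z$ be the coefficient of $e_j$. Define $\varrho\colon\Gamma\to\Aff(K)$ by $\varrho(e)=1$ and $\varrho(e_j)=g_j$. For $n\in\N$, put
$$
\Gamma_n=\{x\in\Gamma:\kappa_j(x)=0\text{ whenever }m_j\ge n\}.
$$
This group is spanned by $e$ and the $e_j$ with $m_j<n$. Hence
\begin{equation}\label{eGamma}
\varrho(\Gamma_n)=G_n\ \text{ for all }n,\qquad\Gamma_n\ne\Gamma_{n+1}\ \text{ for }n<s.
\end{equation}

Call $x\in\Gamma$ positive if $x=0$ or $\varrho(x)$ is strictly positive. Since $K$ is a simplex and $\varrho$ has dense range, $\Gamma$ is a simple dimension group, and its state space at $e$ is $K$ (\cite{EHS}; see also \cite[Chapter 14]{Go}). By the Effros--Handelman--Shen theorem, there is a unital simple AF--algebra $F$ with
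$$
(K_0(F),[1])=(\Gamma,e),\qquad T(F)=K,\qquad\rho_F=\varrho.
$$
It is infinite dimensional because $\Gamma$ is not cyclic. Fix an increasing sequence of unital finite dimensional subalgebras of $F$, beginning with $\C1$, with dense union. Since $F$ is simple and infinite dimensional, all multiplicities of the inclusion of a fixed term in a later term tend to infinity. We will choose a subsequence $\C1=F_1\subset F_2\subset\cdots$, with inclusions $\iota_k\colon F_k\to F_{k+1}$.

\smallskip
\emph{Step 2: the inductive system.}
Let $\kappa_{k,j}$ be the composition of $K_0(F_k)\to\Gamma$ with $\kappa_j$. It vanishes on $[1]$. The sets
$$
J_k=\{j\in J:m_j\ge1,\ \kappa_{k,j}\ne0\}
$$
are finite and increasing. For $j\in J_k$ we will choose a block $B_{k,j}$ of type $(F_k,\kappa_{k,j},m_j)$, and we put
$$
A_k=\Big\{(a,(x_j))\in F_k\oplus\bigoplus_{j\in J_k}B_{k,j}:\ \ep(x_j)=a\text{ for all }j\in J_k\Big\}.
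$$
Let $\ep_k\colon A_k\to F_k$ be the first coordinate. The coordinate maps are surjective, and their finitely many kernels have zero intersection. So each irreducible representation of $A_k$ factors through one of them. In particular, $A_k$ is subhomogeneous. We start with $J_1=\emptyset$ and $A_1=\C$. Put $\delta_k=2^{-k}$.

Suppose that $A_k$ and a non-zero $a\in A_k$ are given. Choose an irreducible representation $\omega$ of $A_k$ with $\omega(a)\ne0$. By Lemma \ref{Lprop}(1), $\omega$ is homotopic to $\omega^0\ep_k$ for a representation $\omega^0$ of $F_k$. Choose $F_{k+1}$ so far out that, for each simple summand $\M_N$ of $F_{k+1}$, the representation $F_k\to\M_N$ contains $\omega^0$, and $\dim\omega\le\delta_kN$. In each summand, replace one copy of $\omega^0\ep_k$ in $\iota_k\ep_k$ by $\omega$. This gives a homomorphism $\sigma_k\colon A_k\to F_{k+1}$ which is homotopic to $\iota_k\ep_k$. The element $\sigma_k(a)$ is non-zero in every summand, and
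\begin{equation}\label{esigma}
\|\tau\sigma_k-\tau\iota_k\ep_k\|\le2\delta_k\quad\text{for all }\tau\in T(F_{k+1}).
\end{equation}

Fix $j\in J_{k+1}$. Apply Lemma \ref{Lext} to $B_{k,j}$ if $j\in J_k$, and to $F_k$ otherwise. Composing with the coordinate map of $A_k$, we obtain a lift of $\iota_k\ep_k$ to a block of type $(F_{k+1},\kappa_{k+1,j},m_j)$. By Lemma \ref{Lprop}(2), $\sigma_k$ also lifts to this block. Compose this lift with the map of Lemma \ref{Lpad} for $\delta=\delta_k$, and call the resulting block $B_{k+1,j}$.

These lifts of $\sigma_k$ together define $\phi_k\colon A_k\to A_{k+1}$ with $\ep_{k+1}\phi_k=\sigma_k$. For each irreducible representation $\omega'$ of $A_{k+1}$, there is a representation $\lambda$ of $F_{k+1}$ such that
\begin{equation}\label{esummand}
\lambda\sigma_k\text{ is a direct summand of }\omega'\phi_k,\qquad\dim\lambda\ge(1-\delta_k)\dim\omega'.
\end{equation}
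It follows that $\omega'(\phi_k(a))\ne0$ for all $\omega'$, so $\phi_k(a)$ is full. By Lemma \ref{Lsimple}, we can arrange that $A=\varinjlim(A_k,\phi_k)$ is simple. In \eqref{esummand} we have $\dim\omega'\ge\dim\lambda\ge2^k$, so $A$ is infinite dimensional.

\smallskip
\emph{Step 3: traces.}
We suppress the inclusions $\iota_k$. Iterating \eqref{esigma} gives
\begin{equation}\label{etr1}
\|\tau\ep_l\phi_{k,l}-\tau\ep_k\|\le4\delta_k\quad\text{for }l\ge k\text{ and }\tau\in T(F_l).
\end{equation}
We also claim that
\begin{equation}\label{etr2}
\text{for each }t\in T(A_{k+1})\text{ there is }\tau\in T(F_k)\text{ with }\|t\phi_k-\tau\ep_k\|\le4\delta_k.
\end{equation}
The set of those $t$ for which such a $\tau$ exists is convex and weak$^*$ closed. Since $A_{k+1}$ is subhomogeneous, its extreme tracial states have the form $t=\tr\circ\,\omega'$ with $\omega'$ irreducible. For such $t$, \eqref{esummand} gives $\|t\phi_k-\tr\circ\,\lambda\sigma_k\|\le2\delta_k$. So \eqref{etr2} follows from \eqref{esigma} and the Krein--Milman theorem.

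Let $\tau\in K=T(F)$. By \eqref{etr1}, the tracial states $\tau\ep_l\phi_{k,l}$ of $A_k$ converge in norm as $l\to\infty$, uniformly in $\tau$. Their limits are compatible, and define $\theta(\tau)\in T(A)$. The map $\theta$ is affine and continuous, and
\begin{equation}\label{etr3}
\|\theta(\tau)\phi_{k,\infty}-\tau\ep_k\|\le4\delta_k.
\end{equation}
Suppose that $\theta(\tau)=\theta(\tau')$. Since $\ep_k$ is surjective, \eqref{etr3} gives $\|(\tau-\tau')|_{F_k}\|\le8\delta_k$. The left side is non-decreasing in $k$, so $\tau=\tau'$.

Now let $t\in T(A)$. By \eqref{etr2}, there are $\tau_l\in T(F_l)$ with $\|t\phi_{l,\infty}-\tau_l\ep_l\|\le4\delta_l$. By \eqref{etr1},
$$
\|t\phi_{k,\infty}-\tau_l\ep_k\|\le4\delta_l+4\delta_k\quad\text{for }l\ge k.
$$
A subsequence of $(\tau_l)$ converges on every $F_k$, and its limit defines $\tau\in T(F)$. With \eqref{etr3} we get $\|(t-\theta(\tau))\phi_{k,\infty}\|\le8\delta_k$ for all $k$. Again the left side is non-decreasing, so $t=\theta(\tau)$. Thus $\theta$ is an affine homeomorphism.

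\smallskip
\emph{Step 4: loops.}
Since $\ep_{k+1}\phi_k$ is homotopic to $\iota_k\ep_k$, the maps $(\ep_k)_*$ induce a homomorphism $\eta\colon K_0(A)\to\Gamma$. By the definition of $\theta$,
\begin{equation}\label{epair}
\rho_A(x)\circ\theta=\varrho(\eta(x))\quad\text{for }x\in K_0(A).
\end{equation}
Every element of $K_0(F_k)$ is the class of a loop $u$ in $\M_n(F_k)$. Such a loop lifts to $\M_n(A_k)$ exactly when it lifts to each $\M_n(B_{k,j})$. By Theorem \ref{Tlift}, this means that $\kappa_{k,j}([u])=0$ for all $j\in J_k$ with $m_j\ge n$. For $j\notin J_k$ with $m_j\ge n$, we have $\kappa_{k,j}=0$. So $u$ lifts exactly when the image of $[u]$ in $\Gamma$ lies in $\Gamma_n$. By (L1),
\begin{equation}\label{eeta}
\eta(L_n(A))=\Gamma_n\quad\text{for all }n.
\end{equation}
Together with \eqref{eGamma} and \eqref{epair}, this proves the formula in the theorem.

\smallskip
\emph{Step 5: stable rank.}
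If $n<s$, then $L_n(A)\ne L_{n+1}(A)$ by \eqref{eGamma} and \eqref{eeta}. So $\tsr(A)\ge s$, by Theorem \ref{TTR}(2).

Suppose that $s$ is finite, and let $x\in A_k^s$. Approximate $\ep_k(x)$ by a left invertible column over $F_k$. Every finite $m_j$ is at most $s-1$, so Lemma \ref{Lprop}(3) applies to each $B_{k,j}$ with $n=s-1$. The resulting lifts form a left invertible column over $A_k$ close to $x$. Hence $\tsr(A_k)\le s$ for all $k$, and $\tsr(A)\le s$.
\end{proof}

\begin{Cor}\label{Crange}
Let $K$ be a non-empty compact convex set, let $H_1,H_2,\dots$ be closed subgroups of $\Aff(K)$, and let $s\in\N\cup\{\infty\}$. The following are equivalent.
\begin{enumerate}
\item There are a unital separable \CA\ $A$ with $\tsr(A)=s$ and an affine homeomorphism $K\cong T(A)$ which identifies $H_n$ with $H_n(A)$ for all $n$.
\item The same holds with $A$ a simple ASH--algebra.
\item $K$ is a metrizable Choquet simplex, $1\in H_1\subset H_2\subset\cdots$, and, if $s$ is finite, $H_n=H_s$ for $n\ge s$.
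\end{enumerate}
For such $A$, we have $U_0(\M_n(A))/CU(\M_n(A))\cong\Aff(K)/H_n$ and $\ker i_A^{(m,n)}\cong H_n/H_m$.
\end{Cor}

\begin{proof}
Clearly (2) implies (1). The tracial state space of a unital separable \CA, if non-empty, is a metrizable Choquet simplex. So (1) implies (3) by Corollary \ref{Cnec}. Assume (3). Since $\Aff(K)$ is separable, there are countable dense subgroups $G_n\subset H_n$ which increase, contain $1$, and are constant from $n=s$ on. Theorem \ref{Tmain} gives (2). The last sentence is Theorem \ref{TTR}(1).
\end{proof}

\begin{Cor}
Let $K$ be a metrizable Choquet simplex, and let $d,s\in\N\cup\{\infty\}$. There is a unital separable simple ASH--algebra $A$ with $T(A)\cong K$, $\Dur(A)=d$ and $\tsr(A)=s$ if and only if $d\le s$.
\end{Cor}

\begin{proof}
Use Corollary \ref{Cnec}, and Corollary \ref{Crange} with $H_n=2^{-\min\{n,d\}}\Z\cdot1$.
\end{proof}

\begin{Remark}\label{RAH}
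Not every chain comes from an AH--algebra. In an algebra $\End(E)$, the rank of a $K_0$--class is locally constant. So its pairing with traces is a rational combination of the pairings of central projections. Hence, for a unital AH--algebra $A$, every $H_n(A)$ lies in the closed real linear span of $H_1(A)$. The data $K=[0,1]$, $H_1=\Z\cdot1$ and $H_n=\Aff(K)$ for $n\ge2$ violate this condition, although they occur by Corollary \ref{Crange}. We do not determine exactly which chains come from AH--algebras.
\end{Remark}

\section{AH--algebras with $\Dur(A)>1$}

In this section we show that all admissible pairs $(\Dur(A),\tsr(A))$ occur among simple AH--algebras. The argument does not use Sections 3 and 4.

\begin{NN}\label{NGr}
For $p\ge1$ and $N\ge0$, let $\mathrm{Gr}(p,N)$ be the $2N$--skeleton, in the Schubert cell structure, of the Grassmannian of $p$--planes in $\C^\infty$. It is a finite union of Schubert varieties, and a compact connected polyhedron. Let $V_p$ be the tautological bundle.

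\smallskip
\underline{Fact 3}: The ring $K^0(\mathrm{Gr}(p,N))$ is generated by the exterior powers of $V_p$. For a compact polyhedron $X$, we have $K^0(X\times\mathrm{Gr}(p,N))=K^0(X)\otimes K^0(\mathrm{Gr}(p,N))$.

\smallskip
The first assertion holds for finite Grassmannians \cite[Section 2.7]{At}. The space $\mathrm{Gr}(p,N)$ is a subcomplex of one of them, and restriction is onto in $K^0$ because all cells have even dimension. The K\"unneth formula also follows from the evenness of the cells.

\smallskip
\underline{Fact 4}: Over a finite complex of dimension at most $2N$, a bundle of rank at least $N+r$ has a trivial subbundle of rank $r$.

\smallskip
This follows by repeatedly choosing a nowhere vanishing section, which exists by general position.
\end{NN}

\begin{Def}
Let $Z$ be a finite product of complex projective spaces, and let $q\in\N$. Put
$$
\mathcal R_q(Z)=\{x\in K^0(Z):\nu_k(x)\in qH^{2k}(Z;\Z)\text{ for all }k\ge1\}.
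$$
This is a unital subring of $K^0(Z)$, because $\nu_k(xy)=\sum_i\binom ki\nu_i(x)\nu_{k-i}(y)$.

Let $E$ be a bundle over a compact connected polyhedron $X$, let $m\in\N$, and put $N=m\rank E$. We call $E$ \emph{$(m,q)$--obstructed} if there are such a space $Z$, of complex dimension $N$, and a map $g\colon Z\to X$ for which
$$
g^*K^0(X)\subset\mathcal R_q(Z)\quad\text{and}\quad c_N(g^*(mE))\text{ generates }H^{2N}(Z;\Z).
$$
If the restriction of $E$ to a connected subpolyhedron is $(m,q)$--obstructed, then so is $E$.
\end{Def}

\begin{Lem}\label{Ldiv}
If $E$ is $(m,q)$--obstructed and $n\le m$, then the rank of every $x\in L_n(\End(E))$ is divisible by $q$.
\end{Lem}

\begin{proof}
The class $g^*x$ is that of a loop in $\End(g^*(mE))$. Modulo $q$, equation \eqref{eChern} reads $(\rank x)\,c_N(g^*(mE))\equiv0$.
\end{proof}

\begin{Lem}\label{Lobs}
Let $m,a,p,q\in\N$. Suppose that $q$ divides $p$ and that $N\ge map$.
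\begin{enumerate}
\item The bundle $aV_p$ over $\mathrm{Gr}(p,N)$ is $(m,q)$--obstructed.
\item If $E$ over $X$ is $(m,q)$--obstructed, then so is $E\oplus aV_p$ over $X\times\mathrm{Gr}(p,N)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $Z=\CP^{map}$ and $y=c_1(\xi)$. By cellular approximation, there is $g\colon Z\to\mathrm{Gr}(p,N)$ with $g^*V_p\cong p\xi$. The top Chern class of $g^*(maV_p)$ is the generator $y^{map}$. For $1\le i\le p$, the bundle $g^*\Lambda^iV_p$ is the sum of $\binom pi$ copies of $\xi^{\otimes i}$. So for $k\ge1$,
$$
\nu_k(g^*\Lambda^iV_p)=\binom pi\,i^ky^k=p\binom{p-1}{i-1}\,i^{k-1}y^k.
$$
This is divisible by $q$. By Fact 3, $g^*K^0(\mathrm{Gr}(p,N))\subset\mathcal R_q(Z)$.

(2) Take the product of the map given for $E$ and the map from (1). The top Chern class of the direct sum is the product of two generators, and so is a generator. By Fact 3, the ring $K^0(X\times\mathrm{Gr}(p,N))$ is generated by classes from the two factors. These pull back into the subring $\mathcal R_q$.
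\end{proof}

This already gives homogeneous algebras of every finite determinant rank larger than one.

\begin{Prop}
Let $q\ge2$ and $m\ge1$, and let $A=\End(V_q)$ over $\mathrm{Gr}(q,mq)$. Then $\Dur(A)=\tsr(A)=m+1$.
\end{Prop}

\begin{proof}
Here $\rho_A(x)$ is the constant $(\rank x)/q$. By Lemmas \ref{Ldiv} and \ref{Lobs}, $H_m(A)=\Z$. By Fact 4, $\M_{m+1}(A)$ contains a projection of rank one, so $H_{m+1}(A)=\frac1q\Z$. Thus $m+1\le\Dur(A)\le\tsr(A)$, and $\tsr(A)\le m+1$ by Lemma \ref{Lgen}.
\end{proof}

\begin{thm}\label{TAH}
Let $d,s\in\N\cup\{\infty\}$ with $d\le s$. There is a unital separable simple AH--algebra $A$ with a unique tracial state such that $\Dur(A)=d$ and $\tsr(A)=s$. If $d$ is finite, $A$ can be chosen so that
$$
U_0(\M_n(A))/CU(\M_n(A))\cong\begin{cases}\R/\Z,&n<d,\\ 0,&n\ge d.\end{cases}
$$
\end{thm}

\begin{proof}
If $d$ is finite, choose integers $m_k\ge d-1$, with equality for infinitely many $k$, such that $\sup_k(m_k+1)=s$. If $d=\infty$, put $m_k=k$. Let $\mu_k=\max\{m_1,\dots,m_k\}$. Define
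$$
r_1=1,\qquad q_k=r_k+1,\qquad r_{k+1}=r_kq_k.
$$
Then $r_k=q_1\cdots q_{k-1}$, and the $q_k$ are pairwise coprime.

We construct $A_k=\End(E_k)$, where $E_k$ has rank $r_k$ over a compact connected polyhedron $X_k$. Let $X_1$ be a point. Given $(X_k,E_k)$ and a point $x_k\in X_k$, let $W$ be the fibre of $E_k$ at $x_k$. Consider
\begin{align*}
X'&=X_k\times\mathrm{Gr}(r_k,\mu_kr_k^2),&E'&=E_k\oplus(W\otimes V_{r_k}),\\
X''&=\mathrm{Gr}(q_k,m_kr_{k+1}),&E''&=W\otimes V_{q_k}.
\end{align*}
Let $*$ denote the $0$--cell of either Grassmannian. Form $X_{k+1}$ by identifying $(x_k,*)\in X'$ with $*\in X''$. Form $E_{k+1}$ by identifying the fibres $W\oplus(W\otimes\C^{r_k})$ and $W\otimes\C^{q_k}$ there. Define $\phi_k\colon A_k\to A_{k+1}$ by
$$
\phi_k(a)=a\oplus(a(x_k)\otimes1)\ \text{ over }X',\qquad\phi_k(a)=a(x_k)\otimes1\ \text{ over }X''.
$$
The two formulas agree at the common point.

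If $a(x_k)\ne0$, then $\phi_k(a)$ vanishes nowhere, so it is full. By Lemma \ref{Lsimple}, we can choose the points $x_k$ so that $A=\varinjlim(A_k,\phi_k)$ is simple. Every $t\in T(A_{k+1})$ is an average of normalized fibre traces, so $t\phi_k$ is within $2/q_k$ in norm of the trace $a\mapsto\tr(a(x_k))$. Since $q_k\to\infty$, the algebra $A$ has a unique tracial state.

The bundle $E_k$ is $(m_i,q_i)$--obstructed whenever $i<k$ and $m_i\ge1$. This follows by induction on $k$. In passing to $E_{k+1}$, use Lemma \ref{Lobs}(1) on $X''$ for $i=k$. For $i<k$, use Lemma \ref{Lobs}(2) on $X'$; it applies because $q_i$ divides $r_k$ and $m_i\le\mu_k$.

We claim that
\begin{equation}\label{eAH}
\rho_A(L_n(A))=\Z+\sum_{i:\,m_i<n}\frac1{q_i}\Z\quad\text{for all }n.
\end{equation}
Let $x\in L_n(A_k)$. Its trace is $(\rank x)/r_k$. By Lemma \ref{Ldiv}, $\rank x$ is divisible by each $q_i$ with $i<k$ and $m_i\ge n$. As the $q_i$ are pairwise coprime, the trace is an integer multiple of $\prod_{i<k,\,m_i<n}q_i^{-1}$, and so lies in the right side of \eqref{eAH}. By (L1), this proves one inclusion.

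For the other, let $m_k<n$. Over $X'$, the bundle $nE_{k+1}$ has the subbundle $E_k$, of rank $r_k$. Over $X''$ it has a subbundle of rank $r_k$ by Fact 4, since $nr_{k+1}\ge m_kr_{k+1}+r_k$. Every unitary of one fibre extends to a unitary of $\End(nE'')$, so we may assume that the two subbundles agree at the common point. We obtain a projection in $\M_n(A_{k+1})$ of trace $r_k/r_{k+1}=1/q_k$. This proves \eqref{eAH}.

If $d$ is finite, \eqref{eAH} gives $H_n(A)=\Z$ for $n<d$ and $H_n(A)=\R$ for $n\ge d$. If $d=\infty$, it gives $H_n(A)=r_n^{-1}\Z$, a strictly increasing chain. By Theorem \ref{TTR}(1), $\Dur(A)=d$, and the quotient groups are as stated.

Finally, $\dim X_{k+1}\le2\mu_kr_{k+1}$ by induction, so $\tsr(A)\le s$ by Lemma \ref{Lgen}. If $n=m_k\ge1$, then by \eqref{eAH} and coprimality, $1/q_k$ lies in $\rho_A(L_{n+1}(A))$ but not in $\rho_A(L_n(A))$. By Theorem \ref{TTR}(2), $\tsr(A)>m_k$ for all $k$. Hence $\tsr(A)=s$.
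\end{proof}

\begin{Remark}
Take $d=s=2$ in Theorem \ref{TAH}. Then $H_1(A)=\Z$, so $A$ has no projections other than $0$ and $1$, and $e^{2\pi it}1_A\in CU(A)$ only for $t\in\Z$. Yet $CU(\M_2(A))=U_0(\M_2(A))$. The simple algebra $C=\M_2(A)$ has stable rank two by \cite[Theorem 6.1]{R1}. For $e=\diag(1,0)$, the map
$$
U_0(eCe)/CU(eCe)\longrightarrow U_0(C)/CU(C)
$$
is $\R/\Z\to0$. So the injectivity of this map for simple algebras of stable rank one, \cite[Theorem 4.6]{GLX}, fails at stable rank two.
\end{Remark}

\end{document}
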